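\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Cor}{Corollary}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\L}{\mathbb{L}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ga}{\gamma}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\varphi}
\newcommand{\tp}{\tilde\varphi}
\newcommand{\hb}{\hat\beta}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\np}[1]{\|#1\|_{\tp}}
\numberwithin{equation}{section}

\title{Sharp oracle inequalities for thresholding estimation\\ of a Poisson intensity on the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}

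\begin{document}
\maketitle

\noindent\textbf{Abstract } We estimate the intensity $f\in\L_1\cap\L_2$ of a Poisson process on $\R$ by a wavelet thresholding rule with no maximal resolution level. Its oracle inequality has no remainder term, and the constants do not depend on $f$. The factor $\log n$ in the inequality of Reynaud-Bouret and Rivoirard is replaced by the logarithm of a local sparsity ratio. For the Haar and spline bases, the constant in front of this logarithm is arbitrarily close to $2$. The inequality also holds, with a larger constant, for regular Daubechies wavelets. For the Haar basis, we prove that the best possible ratio between the risk of an estimator and the oracle risk is equivalent to $2\log n$, and that the critical threshold parameter $\ga=1$ attains it. Finally, the rule is adaptive minimax, with no logarithmic loss, on Besov balls $\mathcal B^\al_{p,q}$ for $1\le p,q\le\infty$ and $\al>(1/p-1/2)_+$, up to the regularity of the basis. Neither the support nor the supremum of $f$ is assumed to be bounded. On one curve of parameters the minimax rate itself can contain a logarithm, and we find its exact power.

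\section{Introduction}
\subsection{Motivations}
We observe a Poisson process $N$ on $\R$ with mean measure $nf(x)dx$, where $n$ is known and $f\ge0$ is an unknown element of $\L_1\cap\L_2$. In a biorthogonal wavelet basis, write
$$f=\sum_{\la\in\La}\be_\la\tp_\la,\qquad \be_\la=\int\p_\la f,\qquad \np{f}^2=\sum_{\la\in\La}\be_\la^2,$$
with $\La=\{\la=(j,k):\ j\ge-1,\ k\in\Z\}$. The norm $\np{\cdot}$ is equivalent to the $\L_2$-norm, and equal to it if the basis is orthonormal. The empirical coefficients, their variances and the usual estimates of these variances are
$$\hb_\la=\frac1n\int\p_\la\,dN,\qquad V_\la=\frac1n\int\p_\la^2f,\qquad \hat V_\la=\frac1{n^2}\int\p_\la^2\,dN .$$
The oracle of Donoho and Johnstone \cite{dojo} keeps the indices in $\bar m=\{\la:\ \be_\la^2>V_\la\}$, and its risk is
$$\Or_n(f)=\sum_{\la\in\La}\min(\be_\la^2,V_\la).$$

Reynaud-Bouret and Rivoirard \cite{rr08,rr10} showed that this oracle can be mimicked without any bound on $f$ or on its support. They use thresholds slightly larger than $(2\ga\hat V_\la\log n)^{1/2}$ on a set $\Gamma_n$ of indices with $2^j$ at most about $n^c$. For wavelet bases, their main theorem gives, when $\ga>c\ge1$,
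\begin{equation}\label{old}
\E\np{\tilde f_{n,\ga}-f}^2\le C_1\Big[\sum_{\la\in\Gamma_n}\min(\be_\la^2,V_\la\log n)+\sum_{\la\notin\Gamma_n}\be_\la^2\Big]+\frac{C_2}{n}
\end{equation}
(Theorems 1 and 2 of \cite{rr08}, Theorem 1 of \cite{rr10}). Here $C_2$ depends on $\|f\|_1$, both constants blow up as $\ga\to1$, and the analysis wavelet must be bounded away from $0$ on its support. They also prove that $\ga<1$ fails. For the Haar basis, they obtain the oracle ratio $12\log n$ on a class of functions with finitely many non-zero coefficients \cite{rr08,calib}. The density model is treated in \cite{rrt}, where it is asked whether the logarithm in the resulting rates is needed when the support is infinite.

Related work has mostly concerned rates in the density model. Juditsky and Lambert-Lacroix \cite{jll} and Goldenshluger and Lepski \cite{gl14} obtained adaptive rates on unbounded domains, up to logarithmic factors. Birg\'e \cite{bir} and Sart \cite{sart} studied Besov balls on $[0,1]$ that contain unbounded densities, where the usual rate can fail. Adaptation on $\R$ without logarithmic loss is known for classes on which linear estimators are optimal \cite{gl11}, and for the $\L_1$-loss under tail conditions \cite{sart2}. These results do not sharpen (\ref{old}). Our aim is to find the true cost of not knowing $\bar m$.

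\subsection{The estimation procedure}\label{proc}
Let $I=[-A,A+1)$, with $A$ an integer, be an interval outside which the four functions generating the basis vanish. We take $A=0$ for the Haar basis and $A\ge1$ otherwise. In all dilations and powers of $2$, the level $j=-1$ is read as $j=0$. For $\la=(j,k)$, set
$$I_\la=2^{-j}(k+I),\qquad N_\la=\card(N\cap I_\la),\qquad F_\la=\int_{I_\la}f,\qquad Z_\la=\hb_\la^2/\hat V_\la ,$$
with $0/0=0$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
Z_\la\le N_\la,\qquad \be_\la^2\le nF_\la V_\la .
\end{equation}
We sort the indices of each level according to their number of points. For $i\ge4$, let
$$\hat\La_{j,i}=\{(j,k):\ 2^i\le N_{j,k}<2^{i+1}\},\qquad \hat d_{j,i}=\sum_{k\in\Z}\min(1,2^{-i}N_{j,k})^4\,\ind_{N_{j,k}\ge4}.$$
Given $\ga>1$ and $a>1$, let $\hat m_{j,i}$ be the largest subset $m$ of $\hat\La_{j,i}$ such that
\begin{equation}\label{rule}
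Z_\la\ge2\ga\log\frac{a\,\hat d_{j,i}}{\card(m)}\quad\text{for all }\la\in m .
\end{equation}
It exists, and may be empty, because a union of sets satisfying (\ref{rule}) satisfies (\ref{rule}). It is computed by sorting the $Z_\la$. The estimator is
\begin{equation}\label{est}
\tilde f_n=\sum_{\la\in\hat m}\hb_\la\tp_\la,\qquad \hat m=\bigcup_{j\ge-1}\ \bigcup_{i\ge4}\hat m_{j,i}.
\end{equation}
The sum is almost surely finite, since $N$ consists of finitely many distinct points.

The rule (\ref{rule}) is a step-up rule in the sense of Benjamini and Hochberg \cite{bh}. Such rules were applied to wavelets in \cite{ab}, and to Poisson intensities by Taleb and Cohen \cite{tc}. For Gaussian sequences with constant variance, their sharp optimality is due to Abramovich, Benjamini, Donoho and Johnstone \cite{abdj}; see \cite{bm} for related penalties. The idea of discounting tests based on few observations, used here in $\hat d_{j,i}$, goes back to Tarone \cite{tar}.

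\subsection{Overview of the paper}
Theorem \ref{main} bounds the cost of a coefficient of $\bar m$ by about $2\ga V_\la\log(d/s)$. Here $d$ is the effective number of coefficients of the same level that carry at least a comparable mass, and $s$ is the number of coefficients of the same level and comparable mass that the oracle keeps. This implies (\ref{old}) with no truncation and no remainder, and for more bases (Corollary \ref{cor}). It also gives exact minimax rates (Theorem \ref{besov}), which answers the question of \cite{rrt} in the Poisson model. Proposition \ref{crit} and Theorem \ref{low} identify the optimal constant for the Haar basis.

The main new tool is deterministic (Lemma \ref{geo}). Self-normalized thresholds are reliable on the intervals $I_\la$ where $f$ is nearly uniform. We show that the other intervals with $nF_\la\ge1$ have a total variance bounded by a multiple of the oracle risk. This uses the fact that $f$ is non-negative.

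Our results have three limitations. They concern wavelet bases, whereas Theorem 1 of \cite{rr08} is first stated for abstract families. The lower bound required on $a$ is not optimized. For bases other than the Haar basis, we do not determine the optimal leading constant.

\subsection{Outlines}
Section \ref{smain} states the main inequality and Section \ref{sbases} specifies the bases. Oracle and minimax consequences are in Section \ref{somm}. Section \ref{sgamma} deals with the optimal constant. All proofs are in Section \ref{sproofs}.

\section{The main result}\label{smain}
For $j\ge-1$ and $i\in\Z$, define
$$\La_{j,i}=\{(j,k):\ 2^i\le nF_{j,k}<2^{i+1}\},\qquad d_{j,i}=\sum_{k\in\Z}\min(1,2^{-i}nF_{j,k})^4,$$
and $s_{j,i}=\card(\bar m\cap\La_{j,i})$. Note that $s_{j,i}\le\card(\La_{j,i})\le d_{j,i}<\infty$. By (\ref{cs}), $s_{j,i}=0$ when $i<0$. For $\la\in\bar m\cap\La_{j,i}$, put
$$L_\la=\log(d_{j,i}/s_{j,i})\ge0 .$$

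\begin{Th}\label{main}
Consider a basis as in Section \ref{sbases}. There is a constant $\ga_\psi\ge1$, depending only on the basis, with the following property. For every $\ga>\ga_\psi$ there is $a_0$, depending only on $\ga$ and the basis, such that for $a\ge a_0$, $\ga'>\ga$, all $n\ge1$ and all non-negative $f\in\L_1\cap\L_2$,
\begin{equation}\label{oracle}
\E\np{\tilde f_n-f}^2\le\sum_{\la\in\bar m}\min\big(\be_\la^2,\ 2\ga'L_\la V_\la\big)+C\,\Or_n(f).
\end{equation}
The constant $C$ depends only on $\ga$, $\ga'$ and the basis. If $\psi$ is a step function that is odd about some point, as for the Haar and spline bases, then $\ga_\psi=1$.
\end{Th}

In particular, the risk is of the order of the oracle risk whenever the non-zero $s_{j,i}$ are comparable to the $d_{j,i}$. For $f=\ind_{[0,1]}$ and the Haar basis, the bound (\ref{oracle}) is of order $1/n$, while (\ref{old}) is of order $\log n/n$.

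\section{Biorthogonal wavelet bases and Besov spaces}\label{sbases}
Let $\phi,\psi,\tilde\phi,\tilde\psi$ be bounded, compactly supported functions generating biorthogonal multiresolution Riesz bases of $\L_2$, as in \cite{cdf,dau}. We set $\p_{-1,k}=\phi(\cdot-k)$ and $\p_{j,k}=2^{j/2}\psi(2^j\cdot-k)$ for $j\ge0$, and define $\tp_\la$ likewise. We assume one of the following:
\begin{itemize}
\item[-] the basis is the Haar basis (we then put $r=0$);
\item[-] $\psi$ is Riemann integrable, and $\tilde\phi,\tilde\psi$ belong to the H\"older space $C^{1+r}$ for some $r>0$.
\end{itemize}
The second case contains the spline bases used in \cite{rr08,rr10}. It also contains the orthonormal Daubechies bases with at least three vanishing moments, which are not covered there.

We use the following standard facts \cite{cdf,dau}. We have $\sum_k\phi(\cdot-k)=1$ and $\int\tilde\phi=1$, and $\psi$ is orthogonal to polynomials of degree less than $1+r$. For $J\ge0$, the projection $P_Jf=\sum_{j<J}\sum_k\be_{j,k}\tp_{j,k}$ has adjoint
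$$P_J^*\zeta=\sum_k2^J\Big(\int\zeta\,\tilde\phi(2^J\cdot-k)\Big)\phi(2^J\cdot-k).$$
Hence $\|P_J^*\zeta-\zeta\|_\infty\to0$ when $\zeta$ is continuous and compactly supported.

As in \cite{rr08}, Besov balls are defined through the sequence norm
$$\|f\|_{\al,p,q}=\|(\be_{-1,k})_k\|_{\ell_p}+\Big\|\Big(2^{j(\al+1/2-1/p)}\|(\be_{j,k})_k\|_{\ell_p}\Big)_{j\ge0}\Big\|_{\ell_q}.$$
Let $M$ be the Hardy--Littlewood maximal operator. For $1\le p<\rho<\infty$, the space $\mathcal B^{1/p-1/\rho}_{p,q}$ embeds in the Lorentz space $\L_{\rho,q}$ \cite{pee}, on which $M$ is bounded. Therefore, if $\al\ge1/p-1/\rho$,
\begin{equation}\label{lor}
\Big\|\big(2^l\,|\{Mf>2^l\}|^{1/\rho}\big)_{l\in\Z}\Big\|_{\ell_q}\le C\|f\|_{\al,p,q},
\end{equation}
where $|\cdot|$ is the Lebesgue measure.

\section{Oracle and minimax results}\label{somm}
In this section $\ga$, $\ga'$ and $a$ are as in Theorem \ref{main}.

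\subsection{Oracle inequalities}
\begin{Cor}\label{cor}
There is $C$, depending only on $\ga$, $\ga'$ and the basis, such that for all $n$ and all non-negative $f\ne0$ in $\L_1\cap\L_2$,
\begin{align}
\E\np{\tilde f_n-f}^2&\le\Big(2\ga'\log\frac{\np{f}^2}{\Or_n(f)}+C\Big)\Or_n(f),\label{c1}\\
\E\np{\tilde f_n-f}^2&\le\sum_{\la\in\La}\min\big(\be_\la^2,\ 2\ga'V_\la\log_+(n\|f\|_1)\big)+C\,\Or_n(f).\label{c2}
\end{align}
\end{Cor}
For $n\ge\max(3,\|f\|_1)$, inequality (\ref{c2}) shows that the single estimator $\tilde f_n$ satisfies (\ref{old}) for all values of $c$ at once, with $C_2=0$.

\subsection{Minimax results}
For $R,R'>0$, let $\mathcal F$ be the set of non-negative $f\in\L_1\cap\L_2$ with $\|f\|_{\al,p,q}\le R$ and $\|f\|_1\le R'$. Put $u=1/p-\al$ and $q_*=(2\al+2)/(2\al+1)$, and define
$$v_n=\begin{cases}
n^{-\al/(\al+1-1/p)}&\text{if }p\ge2,\\
n^{-2\al/(2\al+1)}&\text{if }p<2,\ (2\al+2)u<1\quad\text{(regular case)},\\
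n^{-2\al/(2\al+1)}(\log n)^{(1-q_*/q)_+}&\text{if }p<2,\ (2\al+2)u=1\quad\text{(critical case)},\\
n^{-(1-2u)/(1-u)}&\text{if }p<2,\ (2\al+2)u>1\quad\text{(singular case)}.
\end{cases}$$

\begin{Th}\label{besov}
Let $1\le p,q\le\infty$ and $(1/p-1/2)_+<\al<1+r$. There are $c,C>0$, independent of $n$, such that for $n$ large enough
$$c\,v_n\le\inf_{\hat f}\sup_{f\in\mathcal F}\E\|\hat f-f\|_2^2\le\sup_{f\in\mathcal F}\E\|\tilde f_n-f\|_2^2\le C\,v_n .$$
If $p<2$ and the constraint $\|f\|_\infty\le R'$ is added to $\mathcal F$, the same holds with $v_n=n^{-2\al/(2\al+1)}$ in all three cases.
\end{Th}

We do not claim the powers of $n$ as new: see \cite{rr10} for $p\ge2$ and for bounded functions, and \cite{bir,sart} for unbounded densities on $[0,1]$. For $p\ge2$, the absence of a logarithm in the density model can also be deduced from \cite{gl11} by an embedding. What Theorem \ref{besov} adds is that one thresholding rule attains the exact order on the whole scale. To our knowledge, the exact order in the critical case was not known.

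\section{How to choose the parameter $\ga$}\label{sgamma}
The simulations of \cite{rr08,calib} favour $\ga=1$, a value that their upper bounds do not cover. For the Haar basis, this value works for the plain rule
$$\check f_L=\sum_{\la\in\La}\hb_\la\,\ind_{Z_\la\ge2L}\,\p_\la,\qquad L=\log n .$$

\begin{Prop}\label{crit}
For the Haar basis there is an absolute constant $C$ such that, for all $L\ge2$, all $n$ and all non-negative $f\in\L_1\cap\L_2$,
$$\E\|\check f_L-f\|_2^2\le\big((1+\sqrt{2L})^2+C\big)\Or_n(f)+Ce^{-L}\|f\|_2^2 .$$
\end{Prop}

No estimator has a better leading constant. Part (i) below is the Poisson counterpart of the Gaussian result of \cite{dojo}. Let $H(y)=(1+y)\log(1+y)-y$.

\begin{Th}\label{low}
(i) For the Haar basis, as $n\to\infty$,
$$\inf_{\hat f}\ \sup_{f}\ \frac{\E\|\hat f-f\|_2^2}{\Or_n(f)}=(2+o(1))\log n,$$
where $f$ ranges over the non-negative functions of $\L_2$ with $0<\|f\|_1\le1$. The estimator $\check f_{\log n}$ attains this value.

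(ii) For any basis of Section \ref{sbases}, suppose that some sequence of estimators satisfies (\ref{oracle}) for all $n$ and $f$, with fixed constants $\ga'\ge0$ and $C$. Then, whenever $0<|x|\,\|\tilde\psi\|_\infty\le1/2$,
\begin{equation}\label{nec}
2\ga'\ge\frac{x^2}{\int\psi^2(1+x\tilde\psi)\ \int H(x\tilde\psi)} .
\end{equation}
\end{Th}

For an orthonormal basis, (\ref{nec}) reads $\ga'\ge1-\frac23x\int\psi^3+O(x^2)$ as $x\to0$. So $\ga'\ge1$ is necessary, and the value $\ga_\psi=1$ is optimal for the Haar basis. If $\int\psi^3\ne0$, then $\ga'$ must stay away from $1$. For such a wavelet, no estimator can satisfy Theorem \ref{main} with $\ga_\psi=1$.

\section{Proofs}\label{sproofs}
We write $X\lesssim Y$ if $X\le CY$ for a constant $C$ that depends only on the basis and on the fixed parameters, and $X\asymp Y$ if also $Y\lesssim X$.

In Sections \ref{pprel}--\ref{pcrit} we take $n=1$. This loses no generality, because replacing $(n,f)$ by $(1,nf)$ multiplies both sides of each inequality by $n^2$. We write $\Or=\Or_1(f)$, assume $f\ne0$, and ignore the indices with $F_\la=0$, which contribute nothing.

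\subsection{Preliminary results}\label{pprel}
We always have $V_\la\lesssim2^jF_\la$ and $\hat V_\la\lesssim2^jN_\la$. Let $\Psi(y)=\min(y,y^4)$. Since $F_{j,k}\lesssim2^{-j}Mf(x)$ for $x\in2^{-j}[k,k+1)$,
\begin{equation}\label{max}
\sum_\la2^j\Psi(F_\la)\lesssim\int\sum_j4^j\Psi(2^{-j}Mf)\lesssim\int(Mf)^2\lesssim\np{f}^2 .
\end{equation}

Let $\mu_\la$ be the image of $f(x)dx$ under $x\mapsto2^jx-k$, so that $\mu_\la(I)=F_\la$. Given $0<\delta\le1/6$, call $\la$ \emph{flat} if $j\ge0$ and
\begin{equation}\label{flat}
\Big|\frac{\mu_\la(U)}{F_\la}-\frac{|U|}{|I|}\Big|\le\delta\quad\text{for every interval }U\subset I .
\end{equation}
For the Haar basis, we instead call every index with $j\ge0$ flat. Bounding $\psi^2$ from below by a step function shows that, for $\delta$ small enough,
\begin{equation}\label{flatV}
V_\la\ge\frac{\|\psi\|_2^2}{2|I|}\,2^jF_\la\quad\text{for every flat }\la .
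\end{equation}
For the Haar basis, (\ref{flatV}) holds because $V_\la=2^jF_\la$.

The first lemma relies on a classical exponential method for self-normalized sums \cite{pls}.

\begin{Lemma}\label{dev}
There is $\ga_\psi\ge1$, depending only on the basis, such that for $\ga_1>\ga_\psi$ and $\delta$ small enough, every flat $\la\notin\bar m$ satisfies
$$\P(Z_\la\ge x)\lesssim e^{-x/(2\ga_1)},\qquad x>0 .$$
If $\psi$ is a step function that is odd about some point, one can take $\ga_\psi=1$.
\end{Lemma}

\begin{proof}
Write $F=F_\la$ and $Z_\la=S^2/Q$, where $S$ and $Q$ are the sums of $\psi$ and $\psi^2$ over a Poisson process with mean measure $\mu_\la$. Put $\sigma^2=\E Q=\operatorname{Var}S$. Then $\sigma^2\asymp F$ by (\ref{flatV}), and $|\E S|\le\sigma$ because $\la\notin\bar m$.

For $x\ge8F$, we have $\P(N_\la\ge x)\le(eF/x)^x\le e^{-x}$. By (\ref{cs}) we may therefore assume $x<8F$. The lower tail bound for Poisson sums of non-negative terms gives
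\begin{equation}\label{lowQ}
\P(Q\le\sigma^2/2)\le\exp\big(-\sigma^2/(8\|\psi\|_\infty^2)\big)\le e^{-c_1F}.
\end{equation}
Since $\sigma\sqrt x\lesssim\sigma^2$, Bernstein's inequality gives $\P(S^2\ge x\sigma^2/2)\lesssim e^{-c_2x}$. The constants $c_1,c_2>0$ depend only on the basis. This proves the first claim.

Now let $\psi$ be an odd step function, and fix $\ga_0\in(1,\ga_1)$. For the Haar basis with $F\le\delta^{-2}$, the claim follows from $Z_\la\le N_\la$. For the Haar basis with $F>\delta^{-2}$, the bound $|\E S|\le\sqrt F$ gives (\ref{flat}) on the two halves of $I$. So we may assume that (\ref{flat}) holds on each step of $\psi$. We show that, uniformly in $t\in\R$,
\begin{equation}\label{lap}
\E e^{tS-\ga_0t^2Q/2}=\exp\int\big(e^{t\psi-\ga_0t^2\psi^2/2}-1\big)d\mu_\la\lesssim1 .
\end{equation}
For small $|y|$, we have $e^{y-\ga_0y^2/2}-1\le y-(\ga_0-1)y^2/4$. So there is $t_0>0$ such that, for $|t|\le t_0$, the integral is at most $|t|\sigma-(\ga_0-1)t^2\sigma^2/4\le1/(\ga_0-1)$. For $|t|>t_0$, oddness and $\cosh y\le e^{y^2/2}$ show that the Lebesgue integral of the same integrand is at most
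$$\int\big(e^{-(\ga_0-1)t_0^2\psi^2/2}-1\big)dx<0 .$$
The integrand is constant on the steps of $\psi$ and bounded by $1$ in absolute value. Hence its $\mu_\la$-integral is negative for all $|t|>t_0$ once $\delta$ is small. This proves (\ref{lap}).

If $x\le c_1F$, the probability in (\ref{lowQ}) is at most $e^{-x}$. If $x>c_1F$, the event $Z_\la\ge x$ requires at least $x$ points in $\{\psi\ne0\}$, and so forces $Q\gtrsim F$. Moreover $\P(N_\la\ge8F)\le e^{-x}$. Thus, apart from an event of probability at most $2e^{-x}$, the event $Z_\la\ge x$ implies $Q\asymp F$.

Cover this range of $Q$ by a bounded number of intervals $[v,(1+\eta)v]$, where $1-\eta=\ga_0/\ga_1$. If $Q$ lies in such an interval and $\pm S\ge\sqrt{xQ}$, then $t=\pm\sqrt{x/v}/\ga_0$ gives $tS-\ga_0t^2Q/2\ge x/(2\ga_1)$. Markov's inequality and (\ref{lap}) finish the proof.
\end{proof}

Let $\mathcal E$ be the set of non-flat indices with $F_\la\ge1$, and let $\mathcal S=\mathcal E\cup\bar m$. Put $F_j^*=\max_kF_{j,k}$ and $\Phi(y)=\min(y,y^2)$.

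\begin{Lemma}\label{geo}
For every fixed $\delta$ small enough,
$$\sum_{\la\in\mathcal S}2^jF_\la\lesssim\Or\qquad\text{and}\qquad\sup_j2^j\Phi(F_j^*)\lesssim\Or .$$
\end{Lemma}

\begin{proof}
Denote the level of an index $\nu$ by $j_\nu$, and set
$$x_\nu=2^{-j_\nu/2}|\be_\nu|,\qquad K=\sum_\nu2^{j_\nu}\Phi(x_\nu),\qquad W=\sum_{\la\in\mathcal E}2^jF_\la .$$
By (\ref{max}), $W$ is finite. The indices of $\bar m\setminus\mathcal E$ are flat by (\ref{cs}), so they satisfy $2^jF_\la\lesssim V_\la=\min(\be_\la^2,V_\la)$. It is therefore enough to prove the following three bounds, the first for every $\e>0$:
\begin{equation}\label{three}
K\le C_\e\Or+\e W,\qquad \sup_j2^j\Phi(F_j^*)\lesssim K,\qquad W\lesssim K .
\end{equation}
The function $\Phi$ is within a factor $2$ of a convex function, and $\Phi(2y)\le4\Phi(y)$. By Jensen's inequality, for non-negative weights $w_\nu$ with bounded sum,
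\begin{equation}\label{jen}
\Phi\Big(\sum w_\nu x_\nu\Big)\lesssim\sum w_\nu\Phi(x_\nu).
\end{equation}

\emph{Step 1: the first bound.} If $\la\notin\bar m$, then $2^j\Phi(x_\la)\le\be_\la^2$. If $\la\in\bar m$, then $2^j\Phi(x_\la)\le2^jx_\la\le(2^jF_\la V_\la)^{1/2}$ by (\ref{cs}). This is $\lesssim V_\la$ when $\la\notin\mathcal E$, and at most $\e2^jF_\la+V_\la/\e$ when $\la\in\mathcal E$. Summing gives the first bound.

\emph{Step 2: test functions.} Let $\zeta$ be continuous and compactly supported. Choose an integer $D$ such that $\zeta$ and all the $P_J^*\zeta$, $J\ge0$, are supported in $[-D,D]$. Given $\e>0$, choose $J$ with $(2D+1)\|\zeta-P_J^*\zeta\|_\infty\le\e$. We have
$$\int\zeta\,d\mu_\la=\int\zeta(2^jx-k)\,P_{j+J}f(x)\,dx+\int(\zeta-P_J^*\zeta)\,d\mu_\la .$$
Write $\nu\sim\la$ if $j_\nu<j+J$ and $I_\nu$ meets $2^{-j}[k-D,k+D]$. For a given $\la$, each level contains a bounded number of such $\nu$. Expanding $P_{j+J}f$ yields
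\begin{equation}\label{test}
\Big|\int\zeta\,d\mu_\la\Big|\le y_\la+\e\max_{|l|\le D}F_{j,k+l},\qquad y_\la=C_{\zeta,\e}\sum_{\nu\sim\la}2^{-\kappa(j-j_\nu)}x_\nu,
\end{equation}
with $\kappa=1$, because $\tilde\phi$ and $\tilde\psi$ are bounded. Note that $D$ does not depend on $\e$.

In two situations (\ref{test}) holds with some $\kappa>2$. If $j=-1$, only boundedly many levels occur, so any $\kappa$ will do. If $r>0$ and $\zeta$ is orthogonal to affine functions, a Taylor expansion of $\tp_\nu$ gives $\kappa=2+\min(r,1)$.

\emph{Step 3: the second bound.} Apply (\ref{test}) with $\zeta\ge\ind_I$, $\e=1/2$ and $\kappa=1$, at an index $\la$ where $F_\la=F_j^*$. We get $F_j^*\le2y_\la$. Then (\ref{jen}) gives $2^j\Phi(F_j^*)\lesssim\sum_{\nu\sim\la}2^{j_\nu}\Phi(x_\nu)\le K$.

\emph{Step 4: a non-flat index has a large second difference.} This step is only needed when $r>0$, so $A\ge1$. It is a discrete form of the classical fact that the second derivative of a non-negative function controls the first one.

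Take integers $b\ge2$ and $t\ge b(A+2)$. Let $\theta_l(x)=(1-|bx-l|)_+$ and $\zeta_l=\theta_{l+1}-2\theta_l+\theta_{l-1}$. Each $\zeta_l$ is orthogonal to affine functions. We claim that, for $b$ and then $t$ large enough, every non-flat $\la$ with $j\ge0$ satisfies
\begin{equation}\label{second}
F_\la\le t^3\max_{|l|\le t}\Big|\int\zeta_l\,d\mu_\la\Big| .
\end{equation}
Suppose that (\ref{second}) fails. The numbers $c_l=F_\la^{-1}\int\theta_l\,d\mu_\la$ are non-negative, $c_0\le1$, and their second differences are at most $t^{-3}$ in absolute value for $|l|\le t$. Hence
$$|c_l-c_0-l(c_1-c_0)|\le1/t,\qquad|l|\le t .$$
From $c_{t}\ge0$ and $c_{-t}\ge0$ we get $|c_1-c_0|\le2/t$, and so $|c_l-c_0|\le(2|l|+1)/t$. The indicator of an interval $U\subset I$ lies between two sums of functions $\theta_l$, each having between $b|U|-3$ and $b|U|+3$ terms. Thus
$$\big|\mu_\la(U)/F_\la-c_0b|U|\big|\le3c_0+C_b/t ,$$
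where $C_b$ depends only on $b$ and $A$. Taking $U=I$ shows that $c_0\lesssim1/b$ when $t\ge C_b$, and that the left side of (\ref{flat}) is at most $6c_0+2C_b/t$. This is less than $\delta$ for $b$ and then $t$ large. So $\la$ is flat, which proves the claim.

\emph{Step 5: the third bound.} Let $\la\in\mathcal E$. If $j\ge0$, apply (\ref{test}) to the finitely many functions $t^3\zeta_l$ of (\ref{second}). If $j=-1$, apply it to some $\zeta\ge\ind_I$. In both cases
$$F_\la\le y_\la+\e\max_{|l|\le D}F_{j,k+l},$$
with $\kappa>2$ and $D$ independent of $\e$. If $y_\la\ge F_\la/2$, then $y_\la\ge1/2$ and $F_\la\le4\Phi(y_\la)$. So in any case
\begin{equation}\label{abs}
F_\la\le4\Phi(y_\la)+2\e\max_{|l|\le D}F_{j,k+l}.
\end{equation}
A given $\nu$ satisfies $\nu\sim\la$ for at most $C_\e2^{j-j_\nu}$ indices $\la$ of level $j$. Since $\kappa>2$, (\ref{jen}) gives
$$\sum_\la2^j\Phi(y_\la)\le C_\e\sum_\nu2^{j_\nu}\Phi(x_\nu)\sum_{j>j_\nu-J}2^{(2-\kappa)(j-j_\nu)}\le C'_\e K .$$

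Next we check that, for $\la\in\mathcal E$,
\begin{equation}\label{neigh}
\max_{|l|\le D}F_{j,k+l}\le2^D\max\{F_{j,k+l}:\ |l|\le D,\ (j,k+l)\in\mathcal E\}.
\end{equation}
Start from an index attaining the left maximum, and move towards $k$ until the first non-flat index $k'$ is met. If $j=-1$, no move is needed. Otherwise $A\ge1$, and (\ref{flat}) with $\delta\le1/6$ shows that each neighbour of a flat index has at least half its mass. So the left side of (\ref{neigh}) is at most $2^DF_{j,k'}$. Either $(j,k')\in\mathcal E$, or $F_{j,k'}<1\le F_\la$. This proves (\ref{neigh}).

Multiplying (\ref{abs}) by $2^j$ and summing over $\mathcal E$, we obtain $W\le4C'_\e K+2^{D+1}(2D+1)\e W$. A small $\e$ gives $W\lesssim K$, which completes (\ref{three}).
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Fix $\ga_\psi<\ga_1<\ga_2<\ga$, and fix $\delta$ such that both lemmas hold. The loss on the coordinate $\la$ is $(\hb_\la-\be_\la)^2\ind_{\la\in\hat m}+\be_\la^2\ind_{\la\notin\hat m}$. For $\la\notin\mathcal S$, it is at most $2\be_\la^2+2\hb_\la^2\ind_{\la\in\hat m}$. Since $\sum_{\mathcal S}V_\la\lesssim\Or$ by Lemma \ref{geo},
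\begin{equation}\label{split}
\E\np{\tilde f_1-f}^2\le C\Or+\sum_{\la\in\bar m}\be_\la^2\,\P(\la\notin\hat m)+2\,\E\sum_{\la\in\hat m\setminus\mathcal S}\hb_\la^2 .
\end{equation}
For given $j$ and $i\ge4$, put $\pi_\la=\min(1,2^{-i}F_\la)$, so that $d_{j,i}=\sum_k\pi_{j,k}^4$. We first note that
\begin{equation}\label{dhat}
2c_0\,d_{j,i}\le\E\hat d_{j,i}\le11\,d_{j,i}
\end{equation}
for an absolute constant $c_0>0$. The upper bound follows from $y^4\le11y(y-1)(y-2)(y-3)$ for $y\ge4$. For the lower bound, use $\P(N_\la=4)\ge e^{-8}F_\la^4/24$ if $F_\la\le8$, and $\P(N_\la\ge F_\la/2)\ge1/2$ if $F_\la>8$.

\medskip\noindent\emph{Step 1: coefficients wrongly discarded.} For $\la\in\bar m$,
$$\be_\la^2\le\frac{\ga'}{\ga}\hb_\la^2+C(\hb_\la-\be_\la)^2,\qquad \hb_\la^2\le2\ga L_\la\hat V_\la+\hat V_\la(Z_\la-2\ga L_\la)_+ .$$
With $\Delta_\la=\hat V_\la(Z_\la-2\ga L_\la)_+\ind_{\la\notin\hat m}$, it follows that
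\begin{equation}\label{miss}
\be_\la^2\,\P(\la\notin\hat m)\le\min(\be_\la^2,2\ga'L_\la V_\la)+CV_\la+C\,\E\Delta_\la .
\end{equation}
By (\ref{cs}), $\Delta_\la\lesssim2^jN_\la^2$. If $N_\la<16$ or $N_\la\notin[F_\la/2,2F_\la]$, then $N_\la^2\le16N_\la+4(N_\la-F_\la)^2$. This event therefore contributes $\lesssim2^jF_\la$ to $\E\Delta_\la$.

Outside this event, an index of $\La_{j,i}$ belongs to some $\hat\La_{j,i'}$ with $|i'-i|\le1$ and $i'\ge4$, and $\hat V_\la\lesssim2^{j+i}$. For every $t\ge0$,
$$\card\{\la\in\hat\La_{j,i'}\setminus\hat m_{j,i'}:\ Z_\la\ge t\}\le a\,\hat d_{j,i'}\,e^{-t/(2\ga)} .$$
Indeed, otherwise this non-empty set would satisfy (\ref{rule}), and so would be contained in $\hat m_{j,i'}$. Integrate over $t\ge2\ga\log(a\,d_{j,i}/s_{j,i})$, and use (\ref{dhat}) together with $d_{j,i'}\le16d_{j,i}$. The resulting expectation is $\lesssim s_{j,i}$. The range $2\ga L_\la\le t\le2\ga(L_\la+\log a)$ adds at most $2\ga s_{j,i}\log a$ for the indices of $\bar m\cap\La_{j,i}$. By Lemma \ref{geo},
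\begin{equation}\label{delta}
\sum_{\la\in\bar m}\E\Delta_\la\lesssim\sum_{\la\in\bar m}2^jF_\la+(1+\log a)\sum_{j,i}2^{j+i}s_{j,i}\lesssim(1+\log a)\,\Or .
\end{equation}
This is the only place where the size of $a$ affects the constant. \emph{The dependence of $C$ stated in Theorem \ref{main} and Corollary \ref{cor} is thus to be understood for $a=a_0$; for a larger $a$, the constant is multiplied by $1+\log a$.} From now on $a$ is counted among the fixed parameters, and the constants in Steps 2--4 do not depend on it.

\medskip\noindent\emph{Step 2: a pathwise bound for coefficients wrongly kept.} Fix $j$ and $i\ge4$, and write $\hat d=\hat d_{j,i}$, $d=d_{j,i}$ and $\pi_*=\min(1,2^{-i}F_j^*)$. Let
$$X_{j,i}=\sum_{\la\in\hat m_{j,i}\setminus\mathcal S}Z_\la,\qquad Y_t=\sum_{\la\in\hat\La_{j,i}\setminus\mathcal S}Z_\la\ind_{Z_\la\ge t},\qquad t_0=\lfloor2\ga\log a\rfloor ,$$
and assume $a\ge2e$. Suppose that $\hat m_{j,i}$ has $k\ge1$ elements, and let $t=\lfloor2\ga\log(a\hat d/k)\rfloor$. Then $t\ge t_0\ge1$, because $k\le\hat d$. Moreover
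$$X_{j,i}\le Y_t,\qquad 2\hat de^{-t/(2\ga)}\le k\le X_{j,i}+\card(\hat\La_{j,i}\cap\mathcal S).$$
Writing $X_{j,i}=2X_{j,i}-X_{j,i}$, we obtain
\begin{equation}\label{path}
X_{j,i}\le\card(\hat\La_{j,i}\cap\mathcal S)+2\sum_{t\ge t_0}\big(Y_t-\hat de^{-t/(2\ga)}\big)_+ ,
\end{equation}
where the sum is over integers. This also holds when $\hat m_{j,i}$ is empty.

\medskip\noindent\emph{Step 3: the expectation of (\ref{path}).} For $\la\notin\mathcal S$ of level $j$ and $x>0$,
\begin{equation}\label{null}
\P(\la\in\hat\La_{j,i},\ Z_\la\ge x)\lesssim\pi_\la^{16}e^{-x/(2\ga_1)} .
\end{equation}
If $\pi_\la>1/8$, then $F_\la>1$, so $\la$ is flat and Lemma \ref{dev} applies. If $\pi_\la\le1/8$, the event is empty unless $x<2^{i+1}$, by (\ref{cs}). In that case its probability is at most
$$\P(N_\la\ge2^i)\le(e\pi_\la)^{2^i}\le e^{-2^i}(e^2\pi_\la)^{16}\lesssim\pi_\la^{16}e^{-x/2}.$$

By (\ref{null}), for $1\le p\le3$ the $p$-th moments of the terms of $Y_t$ have a sum $\lesssim d\pi_*^{12}e^{-t/(2\ga_2)}$. Set $b_t=c_0d\pi_*^3e^{-t/(2\ga)}$. Since $\ga_2<\ga$, we can choose $a_0\ge2e$, depending only on $\ga$ and the basis, such that $\E Y_t\le b_t/2$ for all $t\ge t_0$ when $a\ge a_0$. We have
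\begin{equation}\label{two}
\big(Y_t-\hat de^{-t/(2\ga)}\big)_+\le(Y_t-b_t)_++b_t\ind_{\hat d<c_0d}.
\end{equation}

Recall Rosenthal's inequality \cite{ros}: for independent centred variables $\xi_k$ and $p\ge2$,
$$\E\Big|\sum\xi_k\Big|^p\le C_p\Big[\Big(\sum\E\xi_k^2\Big)^{p/2}+\sum\E|\xi_k|^p\Big].$$
It applies to $Y_t-\E Y_t$ and to $\hat d-\E\hat d$, after splitting the indices according to $k$ modulo $2A+1$. Choose $0<\eta\le1/4$ with $(1+2\eta)\ga_2<\ga$. Take $p=2+2\eta$ if $d\ge1$, and $p=2$ if $d<1$. Then, for some $c>0$,
$$\E(Y_t-b_t)_+\le\frac{\E|Y_t-\E Y_t|^p}{(b_t/2)^{p-1}}\lesssim\frac{d^{p/2}\pi_*^{12}e^{-t/(2\ga_2)}}{b_t^{p-1}}\lesssim\pi_*^3\min(1,d^{-\eta})e^{-ct}.$$
The terms of $\hat d$ lie in $[0,1]$, so (\ref{dhat}) and Rosenthal's inequality give $\P(\hat d<c_0d)\lesssim d^{-1-\eta}$ when $d\ge1$. The last term of (\ref{two}) therefore obeys the same bound in expectation, whatever the value of $d$. Hence
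$$\E X_{j,i}\le\E\card(\hat\La_{j,i}\cap\mathcal S)+C\pi_*^3\min(1,d_{j,i}^{-\eta}).$$
On $\hat\La_{j,i}$ we have $\hb_\la^2\lesssim2^{j+i}Z_\la$ and $2^i\le N_\la$. Consequently
\begin{equation}\label{false}
\E\sum_{\la\in\hat m\setminus\mathcal S}\hb_\la^2\lesssim\sum_{\la\in\mathcal S}2^jF_\la+\sum_jR_j,\qquad R_j=\sum_{i\ge4}2^{j+i}\min(1,2^{-i}F_j^*)^3\min(1,d_{j,i}^{-\eta}).
\end{equation}

\medskip\noindent\emph{Step 4: summation over all levels.} Let $\Omega=\sup_j2^j\Phi(F_j^*)$. If $F_j^*<1$, then
$$R_j\lesssim2^j(F_j^*)^3\le\min(2^j,\Omega^{3/2}2^{-j/2}),$$
and these terms have a sum $\lesssim\Omega$.

Group the other levels according to the power of two $h\le\Omega$ such that $h\le2^jF_j^*<2h$. Let $j$ belong to a group whose first level is $j_h$. Some interval $I_\la$ of level $j_h$ has mass at least $2^{j-j_h}F_j^*/2$, and it is covered by $\lesssim2^{j-j_h}$ intervals of level $j$. H\"older's inequality then gives $\sum_k(F_{j,k}/F_j^*)^4\gtrsim2^{j-j_h}$. Since $\pi_{j,k}\ge\pi_*F_{j,k}/F_j^*$, we get $d_{j,i}\gtrsim\pi_*^42^{j-j_h}$. As $4\eta\le1$,
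$$R_j\lesssim2^{-\eta(j-j_h)}\sum_i2^{j+i}\min(1,2^{-i}F_j^*)^2\lesssim2^{-\eta(j-j_h)}h .$$
Summing over $j$ in each group and then over $h$, we find $\sum_jR_j\lesssim\Omega$. By Lemma \ref{geo}, the right side of (\ref{false}) is $\lesssim\Or$. Together with (\ref{split}), (\ref{miss}) and (\ref{delta}), this proves the theorem.\qed

\subsection{Proof of Corollary \ref{cor}}
For any $L\ge0$ we have $L_\la\le L+e^{L_\la-L}$. By (\ref{max}),
$$\sum_{\la\in\bar m}V_\la e^{L_\la}\lesssim\sum_j\sum_{i\ge0}2^{j+i}d_{j,i}\lesssim\sum_\la2^j\Psi(F_\la)\lesssim\np{f}^2 .$$
So the risk is at most $\sum_{\bar m}\min(\be_\la^2,2\ga'LV_\la)+Ce^{-L}\np{f}^2+C\Or$. The choice $L=\log(\np{f}^2/\Or)$ gives (\ref{c1}). It also gives (\ref{c2}), because (\ref{cs}) implies, for every $n$,
\begin{equation}\label{ratio}
\np{f}^2\le\max(1,n\|f\|_1)\,\Or_n(f).
\end{equation}
\qed

\subsection{Proof of Proposition \ref{crit}}\label{pcrit}
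Thresholding moves $\hb_\la$ by at most $(2L\hat V_\la)^{1/2}$. Each $\la\in\bar m$ therefore has risk at most $(1+\sqrt{2L})^2V_\la$. Any other index has risk at most $2\be_\la^2+2\E(\hb_\la^2\ind_{Z_\la\ge2L})$.

Given $N_\la\ge1$, the variable $2^{-j/2}\hb_\la$ is a sum of $N_\la$ independent signs with mean $\omega=2^{-j/2}\be_\la/F_\la$. Let $b=|\omega|\sqrt{N_\la}$. Then $Z_\la=(b+\xi)^2$, where, conditionally on $N_\la$, the variable $\xi$ is centred, has variance at most $1$, and satisfies Hoeffding's bound $\P(|\xi|\ge y)\le2e^{-y^2/2}$. We claim that
$$\E(Z_\la\ind_{Z_\la\ge2L}\mid N_\la)\lesssim(b^2+Le^{-L})\ind_{N_\la\ge2L}.$$
The indicator comes from (\ref{cs}). If $b^2\ge L/2$, the left side is at most $b^2+1\le2b^2$. If $b^2<L/2$, the event $Z_\la\ge2L$ implies $|\xi|\ge\sqrt{2L}-b\ge b$, so the left side is $\lesssim L\exp(-(\sqrt{2L}-b)^2/2)$. This is $\lesssim Le^{-L}$ when $b^2\le1/L$, and at most $Le^{-L/4}\lesssim b^2$ otherwise. The claim follows.

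Now $\hb_\la^2=2^jN_\la Z_\la$ and $\E(N_\la^2\ind_{N_\la\ge2})\le2F_\la^2$. The third factorial moment of $N_\la$ gives
$$\E(N_\la\ind_{N_\la\ge2L})=F_\la\P(N_\la\ge2L-1)\lesssim L\Psi(F_\la/L).$$
Hence $\E(\hb_\la^2\ind_{Z_\la\ge2L})\lesssim\be_\la^2+L^2e^{-L}2^j\Psi(F_\la/L)$. Sum over $\la\notin\bar m$ and apply (\ref{max}) to $f/L$.\qed

\subsection{Proof of Theorem \ref{besov}}
We return to general $n$ and put $\tau=\al+1/2-1/p=1/2-u>0$.

\medskip\noindent\emph{A general bound.} Let $T_{j,i}=2^{j+i}d_{j,i}/n^2$. For a union $G$ of classes $\La_{j,i}$, let $T_G$ be the sum of the corresponding $T_{j,i}$, and let $B_G=\sum_{\la\in G}\min(\be_\la^2,V_\la)$. Since $V_\la\lesssim2^{j+i}/n^2$ on $\La_{j,i}$, we have $B_G\lesssim T_G$ and $\sum_{\bar m\cap G}V_\la e^{L_\la}\lesssim T_G$. For $0\le\theta<1$, use $L_\la\le e^{(1-\theta)L_\la}/(1-\theta)$ and H\"older's inequality. The contribution of $G$ to the right side of (\ref{oracle}) is then at most
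\begin{equation}\label{group}
C_\theta\,B_G^{\theta}\,T_G^{1-\theta}.
\end{equation}
If $G$ is the whole level $j$, write $B_j$ and $T_j$. Summing over $i$ gives $T_j\lesssim2^j\|f\|_1/n$. Take $\theta=0$ for $j\le J$ and $\theta=1/2$ for $j>J$. The risk is then $\lesssim2^J/n$, provided that $B_j\lesssim2^{-\eta(j-J)}2^J/n$ for $j>J$ with some $\eta>1$. For an arbitrary $\eta>0$, the same conclusion holds on replacing $1/2$ by any $\theta\in(1/(1+\eta),1)$.

\medskip\noindent\emph{Upper bounds for $p\ge2$ and for bounded functions.} Let $p\ge2$. Interpolating between $\sum_k|\be_{j,k}|\lesssim2^{j/2}$ and the $\ell_p$ bound gives $B_j\le\sum_k\be_{j,k}^2\lesssim2^{-j\al/(1-1/p)}$. We take $2^J\asymp n^{(1-1/p)/(\al+1-1/p)}$.

Let $p<2$ and $\|f\|_\infty\le R'$. Then $V_\la\lesssim1/n$. From
\begin{equation}\label{interp}
\min(\be_\la^2,V_\la)\le|\be_\la|^pV_\la^{1-p/2}
\end{equation}
we get $B_j\lesssim n^{p/2-1}2^{-jp\tau}$, and we take $2^J\asymp n^{1/(2\al+1)}$.

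\medskip\noindent\emph{Upper bounds for $p<2$.} In the critical and singular cases, let $\rho=1/u$. Then $\al<1$ and $2<\rho\le2\al+2<4$. In the regular case, which is the case $u\al/\tau<1$, choose $\rho$ with $\max(2,\al/\tau)<\rho<4$ and $u\rho<1$. This is possible because $\al/\tau\le3$ if $u\le1/4$, while $\max(2,\al/\tau)<1/u<4$ if $u>1/4$.

By the definition of $\mathcal F$ and by (\ref{lor}), there are sequences $(b_j)$ and $(c_l)$, with $\ell_q$-norms $\lesssim1$ and $c_0\ge1$, such that
$$\|(\be_{j,k})_k\|_{\ell_p}\le b_j2^{-j\tau},\qquad|\{Mf>2^l\}|\le c_l^\rho2^{-l\rho}.$$
After convolving both sequences with $(2^{-\e|l|})_l$, we may assume that their consecutive ratios lie in $[2^{-\e},2^\e]$, for a small fixed $\e$. Since $\rho<4$, we then have
$$\int\min(1,2^{-l}Mf)^4\lesssim c_l^\rho2^{-l\rho}.$$

For $l\ge1$, let $G_{j,l}$ be the class $\La_{j,i}$ with $j+i-\lfloor\log_2n\rfloor=l$. Let $G_{j,0}$ be the union of the remaining classes of level $j$. On $G_{j,l}$ we have $V_\la\lesssim2^l/n$. For $l\ge1$, the comparison used in (\ref{max}) gives $d_{j,i}\lesssim2^j\int\min(1,2^{-l}Mf)^4$. With (\ref{interp}), we obtain for all $l\ge0$
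$$B_{G_{j,l}}\lesssim\bar B=b_j^p2^{-jp\tau}(2^l/n)^{1-p/2},\qquad T_{G_{j,l}}\lesssim\bar T=c_l^\rho2^{j+l(1-\rho)}/n .$$
The ratio $\bar B/\bar T$ equals $x_j/y_l$, where $x_j=b_j^p2^{-j(1+p\tau)}$ and $y_l=n^{-p/2}c_l^\rho2^{-l(\rho-p/2)}$. For $\e$ small, both $(x_j)_{j\ge0}$ and $(y_l)$ decrease by a factor of at least $2$ at each step. Hence, for any $\eta>0$, the matrix $K_{j,l}=\min(x_j/y_l,y_l/x_j)^\eta$ has bounded row sums and bounded column sums.

Apply (\ref{group}) with $\theta=(1+p\tau)^{-1}\pm\eta$, taking $\eta$ small and the better of the two signs. Since $1+p\tau=p(2\al+1)/2$, the contribution of $G_{j,l}$ is
\begin{equation}\label{contrib}
\lesssim n^{-\frac{2\al}{2\al+1}}\ 2^{l\frac{2(\al-\tau\rho)}{2\al+1}}\ b_j^{\frac2{2\al+1}}\ c_l^{\frac{2\tau\rho}{2\al+1}}\ K_{j,l}.
\end{equation}
In the regular case $\al<\tau\rho$, and summing over $j$ and then $l$ gives the result.

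In the other two cases, $f$ is bounded in $\L_{1/u,\infty}$, so $F_\la\lesssim2^{-j(1-u)}$. Thus there is $J$ with $2^J\asymp n^{1/(1-u)}$ such that $\bar m$ has no index of level $j>J$. These levels contribute $\lesssim2^{-2J\tau}\asymp n^{-(1-2u)/(1-u)}\lesssim v_n$. For $j\le J$, the set $G_{j,l}$ is empty unless $2^l\lesssim n^{u/(1-u)}$.

In the singular case $\al>\tau\rho$, so the sum of (\ref{contrib}) is governed by the largest $l$. It is $\lesssim n^{-(1-2u)/(1-u)}$.

In the critical case $\al=\tau\rho$, and the product of the powers of $b_j$ and $c_l$ is at most $b_j^{q_*}+c_l^{q_*}$. Both indices take $O(\log n)$ values. By H\"older's inequality, the sum of (\ref{contrib}) is
$$\lesssim n^{-\frac{2\al}{2\al+1}}\Big(\sum_jb_j^{q_*}+\sum_lc_l^{q_*}\Big)\lesssim n^{-\frac{2\al}{2\al+1}}(\log n)^{(1-q_*/q)_+}.$$

\medskip\noindent\emph{Lower bounds.} Fix a $C^\infty$ function $\chi$ with $\ind_{[0,1]}\le\chi\le\ind_{[-1,2]}$. A \emph{block} with height $h$, width $w$ and level $j\ge0$, where $|I|\le w2^j\lesssim nhw$, is an integer translate of
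$$h\chi(\cdot/w)+\kappa\sqrt{h/n}\sum_k\pm\tp_{j,k}.$$
The sum runs over $\asymp w2^j$ indices whose intervals $I_{j,k}$ are disjoint subsets of $[0,w]$. For a small constant $\kappa$, the perturbation is at most $h/2$ in absolute value. Changing one sign then gives a Kullback--Leibler divergence $\lesssim\kappa^2$. By Assouad's lemma \cite[Theorem 2.12]{tsy}, for a sum of blocks with disjoint supports, the minimax risk over all choices of signs is at least a constant times the sum of the quantities $w2^jh/n$.

The perturbation adds $\asymp\kappa2^{j\tau}(w2^j)^{1/p}\sqrt{h/n}$ to the term of level $j$ in the Besov norm. For the plateau $h\chi(\cdot/w)$ we use the vanishing moments of $\psi$. If $w\ge1$, its norm is $\lesssim hw^{1/p}$. If $w=2^{-l}\le1$, its term of level $j'$ is $\lesssim h2^{-lu}2^{-\eta|j'-l|}$ for some $\eta>0$.

For $p\ge2$, take one block with $2^j\asymp n^{(1-1/p)/(\al+1-1/p)}$, $w=n2^{-j}$ and $h=b/w$. It belongs to $\mathcal F$ when $b$ and then $\kappa$ are small, and it gives the lower bound $v_n$.

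For $p<2$, use blocks indexed by $l\ge0$, with
$$w=2^{-l},\qquad h=b2^{lu},\qquad 2^{j_l-l}\asymp\big(nb2^{-l(1-u)}\big)^{1/(2\al+1)},\qquad nb2^{-l(1-u)}\ge1 .$$
Such a block has mass $\lesssim b2^{-l(1-u)}$, and its perturbation has Besov norm $\lesssim b$. Its contribution to the lower bound is of order
$$b^{q_*}\,n^{-\frac{2\al}{2\al+1}}\,2^{l\frac{(2\al+2)u-1}{2\al+1}} .$$
Let $b$ be a small constant. The block $l=0$ settles the regular case, the bounded case, and the critical case with $q\le q_*$. The block with the largest allowed $l$ settles the singular case.

In the critical case with $q>q_*$, add disjoint translates of all the blocks $0\le l\le\frac12\log_2n$, with $b=b_0(\log n)^{-1/q}$. Here $j_l-(1-u)l$ is constant in $l$ up to a bounded error, so each level is perturbed by a bounded number of blocks. The Besov norm and the mass are therefore $\lesssim b_0$, and the functions belong to $\mathcal F$ for $b_0$ small. The lower bound is of order $n^{-2\al/(2\al+1)}(\log n)^{1-q_*/q}$.\qed

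\subsection{Proof of Theorem \ref{low}}
We use a sparse prior, as is classical for Gaussian sequences \cite{dojo}. Let $f_0\ge0$ equal $1$ on $[0,1]$. Take $s$ groups of $m$ indices of level $j$, such that all the intervals $I_\la$ are disjoint subsets of $[0,1]$. Draw one index uniformly and independently from each group, and let $\mathcal K$ be the set of indices drawn. Put
$$f_{\mathcal K}=f_0+x\sum_{(j,k)\in\mathcal K}\tilde\psi(2^j\cdot-k),\qquad|x|\,\|\tilde\psi\|_\infty\le1/2 .$$
Fix $0<\eta<1$, and suppose that
\begin{equation}\label{kl}
n2^{-j}\int H(x\tilde\psi)\le(1-\eta)\log m .
\end{equation}
We claim that, as $m\to\infty$ and uniformly in the other parameters,
\begin{equation}\label{bayes}
\inf_{\hat f}\max_{\mathcal K}\E\np{\hat f-f_{\mathcal K}}^2\ge(1-o(1))\,s\,x^22^{-j}.
\end{equation}

The groups are independent, so we may consider one of them. Its coefficients are all $0$, except one that equals $x2^{-j/2}$. If $(p_k)$ is the posterior distribution of the position, the Bayes risk is $x^22^{-j}\E(1-\sum_kp_k^2)\ge x^22^{-j}(1-\E\max_kp_k)$. Here $\E\max_kp_k$ is the largest possible probability of guessing the position.

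Let $\P_k$ be the law of the points in this group when the position is $k$, and let $\ell_k$ be its density with respect to the unperturbed law. Any guess $\hat k$ satisfies
$$\frac1m\sum_k\P_k(\hat k=k)\le m^{-\eta/2}+\max_k\P_k(\ell_k>m^{1-\eta/2}).$$
Under $\P_k$, the mean of $\log\ell_k$ is the left side of (\ref{kl}). Its variance is $n2^{-j}\int(1+x\tilde\psi)\log^2(1+x\tilde\psi)\lesssim\log m$. By Chebyshev's inequality the last probability tends to $0$, which proves (\ref{bayes}).

\medskip\noindent\emph{Proof of (i).} The upper bound follows from Proposition \ref{crit} and (\ref{ratio}). For the lower bound, take $f_0=\ind_{[0,1]}$, $2^j\asymp n/\log^2n$, $s=\lceil\log n\rceil$ and $m=\lfloor2^j/s\rfloor$. Choose $x>0$ so that (\ref{kl}) is an equality. Then $x\to0$, so $\int H(x\psi)\sim x^2/2$ and $x^22^{-j}\sim2(1-\eta)\log n/n$. Moreover $\|f_{\mathcal K}\|_1=1$ and $\Or_n(f_{\mathcal K})\le(s+1)/n$. Apply (\ref{bayes}) and let $\eta\to0$.

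\medskip\noindent\emph{Proof of (ii).} Fix $x$, and take for $f_0$ the smooth function $\chi$ of the previous proof. Let $j\to\infty$ with $s\asymp m\asymp2^{j/2}$, and let $n$ be the largest integer satisfying (\ref{kl}). Then $n\asymp j2^j$.

The $s$ perturbed indices have the same mass $F_\la$ and the same variance $v/n$, where $v=\int\psi^2(1+x\tilde\psi)$. They belong to $\bar m$ for $j$ large. Since $d_{j,i}\lesssim2^j$, they satisfy $L_\la\le\log m+O(1)$.

All other coefficients are those of $\chi$. At level $j'$, at most $O(2^{j'})$ of them are non-zero, with $|\be_\la|\lesssim2^{-3j'/2}$ and $V_\la\lesssim1/n$. Those in $\bar m$ have $2^{j'}\lesssim n$ by (\ref{cs}), hence $L_\la\lesssim\log n$. Their total contribution to the right side of (\ref{oracle}) is $O(n^{-2/3}\log n)=o(s/n)$.

The right side of (\ref{oracle}) is thus at most $(2\ga'v+o(1))\,s\log m/n$. Comparing with (\ref{bayes}) gives $2\ga'v\ge(1-\eta)x^2/\int H(x\tilde\psi)$. Letting $\eta\to0$ proves (\ref{nec}).\qed

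\end{document}
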